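# Threshold Secret Sharing Requires Extractable Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dealer of a secret sharing scheme needs a random key. Bosley and Dodis asked whether this key can be so imperfect that no deterministic map turns it into a nearly uniform bit, and Aggarwal recently showed that it can for two parties. We show that the answer changes as the threshold grows. Consider any $t$-out-of-$N$ scheme whose secret is long compared with $t\log n$, where $n$ is the key length. If $N\ge 3t/2$, a single deterministic map extracts $\Omega(t)$ bits with error $2^{-\Omega(t)}$ from every key distribution under which the scheme is private.

We also determine the best error that can be guaranteed for one bit. It is $\binom{N}{t-1}^{-1/2}$, up to a factor $2^{O(N-t+1)}$. It is therefore $\Theta(N^{-1/2})$ for $t=N$, and it is negligible in $t$ exactly when $N-t\to\infty$. The main tool is a channel resolvability theorem for codebooks with dependent codewords, in which the secret acts as the dummy randomness.

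## I. Introduction

### A. Overview

In a $t$-out-of-$N$ secret sharing scheme [1], a dealer converts a secret into $N$ shares by using a random key. Any $t$ shares determine the secret, and any $t-1$ shares reveal nothing about it. The standard schemes assume a uniform key, whereas a physical source is usually known only to lie in some class of distributions. If one deterministic map makes every member of the class nearly uniform, the class is called extractable, and the standard schemes can be used after that map. The question is whether any other class is useful.

For one-bit messages, non-extractable classes can support encryption [2] and secret sharing [3]. Bosley and Dodis [4] proved that this phenomenon disappears for encryption once the message length exceeds roughly $\log n$, where $n$ is the key length. They asked whether the same holds for secret sharing.

Aggarwal, Chung, Obremski and Ribeiro [5] formulated the question for general $(t,N)$ and studied reductions between different thresholds. They proved extractability for schemes that are also leakage-resilient or non-malleable. Recently, Aggarwal [6] answered the 2-out-of-2 question in the negative by a parity argument, and extended his construction to 2-out-of-$N$ and $N$-out-of-$N$ sharing. We know of no earlier positive result for plain threshold schemes.

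This paper gives the positive answer for large thresholds, together with a matching converse. Let $\varepsilon(t,N)$ be the smallest error with which one bit can be extracted for every scheme with long secrets (Definition 12). We prove

$$
\frac1{600}\binom{N}{t-1}^{-1/2}\le\varepsilon(t,N)\le 14^{\,N-t+1}\binom{N}{t-1}^{-1/2},
$$

and also $\varepsilon(t,N)\le 2^{-\Omega(t)}$ when $N-t=\Omega(t)$. Only the upper bounds need the secret to be long, and their single-shot forms allow statistical privacy.

### B. Channel Resolvability with Dependent Codewords

Our method has a parallel in the work of Hayashi and Matsumoto [7] on secure multiplex coding. There, meaningful messages take the place of dummy random bits. The analysis rests on a generalization of channel resolvability [8]: a random codebook driven by a non-uniform input reproduces a channel output, with an error controlled by the Rényi entropy of that input [7, Theorem 14]. The same holds for random affine maps [7, Theorem 17].

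We fix the key and hash each share separately. The table of hashed shares is then a random codebook indexed by the secret, and we drive it with a random secret. Its codewords are dependent, because two secrets may have many shares in common. Theorem 3 shows that resolvability survives this dependence. It bounds high moments, so that it applies to all $2^n$ keys at once.

### C. Extraction from Threshold Schemes

Suppose that three shares are hashed to bits $z_1,z_2,z_3$, and consider $(z_1+z_3,\,z_2+z_3)$. This pair depends on all three shares, but each of its parities depends on only two. In a 3-out-of-3 scheme, its distribution is therefore independent of the secret, and we may compute that distribution with a random secret in place of a fixed one. A random secret makes at least one share vary, which gives the pair some entropy. Our extractors apply this observation to many blocks and to larger fields.

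The replacement of a fixed message by a random one, followed by a union bound over keys, is due to Bosley and Dodis [4]. Separate hashing of the shares appears in [5], where privacy of the hashed values is supplied by leakage resilience. Here it follows from the threshold alone. A related effect underlies the known fact that sharp thresholds require large share alphabets [9].

### D. Limits of Extraction

For the converse, we construct a perfectly private scheme in which every good extractor must essentially read the shares of one fixed secret. An orthogonal decomposition then bounds its error from below. The proof uses the duality between indistinguishability and low-degree approximation [10], an elementary argument in the spirit of the Friedgut–Kalai–Naor theorem [11], and the affine form of resolvability. The qualitative statement for two parties belongs to [6]. What is new in our converse is the optimal dependence on $t$ and $N$.

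### E. Organization of This Paper

Section II fixes notation, and Section III formulates the problem. Section IV proves the resolvability theorem. Section V constructs extractors in the single-shot setting, and Section VI proves the converse. Section VII combines the two for long secrets. The Appendix contains an inequality used in Section VI.

## II. Notation in This Paper

All sets are finite, and logarithms have base 2. We write $[N]=\{1,\dots,N\}$, and $x_T$ is the restriction of a tuple $x$ to $T\subset[N]$. Throughout, $2\le t\le N$ and

$$
j:=N-t+1,\qquad B:=\binom{N}{t-1}=\binom Nj .
$$

We use the standard bounds $(N/j)^j\le B\le(eN/j)^j$.

The Rényi entropy of order 2 is $H_2(A):=-\log\sum_aP_A(a)^2$. The variational distance $d$ is half the $\ell_1$ distance. For random variables $V,V'$ on $\mathbb F_2^r$, the Cauchy–Schwarz inequality and Parseval's identity give

$$
d(V,V')\le\frac12\Big(\sum_{\xi\ne0}\big|\mathbf E(-1)^{\xi\cdot V}-\mathbf E(-1)^{\xi\cdot V'}\big|^2\Big)^{1/2}.\tag{1}
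$$

For $q$ a power of two, $\operatorname{Tr}$ denotes the trace from $\mathbb F_q$ to $\mathbb F_2$.

## III. Secret Sharing with Imperfect Randomness

**Definition 1.** A *$(t,N)$ scheme* with $b$-bit secrets and $n$-bit keys has a secret set $\mathcal M$ of size $2^b$ and a key set $\mathcal K$ of size at most $2^n$, where $n$ is an integer. Each key $k$ specifies a table of shares

$$
m\mapsto k(m)\in\mathcal X_1\times\dots\times\mathcal X_N .
$$

For every $U\subset[N]$ of size $t$, there is a decoder $D_U$ with $D_U(k(m)_U)=m$ for all $k$ and $m$.

**Definition 2.** A distribution of the key $K$ is *$\delta$-private* if $d(K(m)_T,K(m')_T)\le\delta$ for all $m,m'$ and all $T$ of size $t-1$. Let $\mathcal P_\delta$ be the set of these distributions. The *extraction error* of the scheme for $\ell$ bits is

$$
\mathrm{err}_\ell(\delta):=\min_{\mathrm{Ext}:\mathcal K\to\mathbb F_2^\ell}\ \max_{P_K\in\mathcal P_\delta}d\big(\mathrm{Ext}(K),\text{uniform on }\mathbb F_2^\ell\big).
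$$

We set it to zero if $\mathcal P_\delta$ is empty.

Every class of sources on which the scheme is $\delta$-private is contained in $\mathcal P_\delta$. Hence an upper bound on $\mathrm{err}_\ell(\delta)$ applies to all such classes. The extractor may depend on the scheme, but not on the source.

## IV. Channel Resolvability with Dependent Codewords

Let $x:\mathcal M\to\mathcal X_1\times\dots\times\mathcal X_N$ be a map such that $m\mapsto x(m)_U$ is injective for every $U$ of size $t$. Every table in Definition 1 has this property. Let $\phi_i:\mathcal X_i\to\mathcal Z$, $i\in[N]$, be independent and uniformly random functions. The codeword for $m$ is

$$
\phi(x(m)):=\big(\phi_1(x(m)_1),\dots,\phi_N(x(m)_N)\big).
$$

In the next theorem, $h$ is the mean of a test applied to the output of a channel with input alphabet $\mathcal Z^N$.

**Theorem 3 (Resolvability with dependent codewords).** Let $Z$ be uniform on $\mathcal Z^N$. Assume that $h:\mathcal Z^N\to[-1,1]$ satisfies

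$$
\big|\mathbf E[h(Z)\mid Z_T=z_T]\big|\le\beta\quad\text{for all }|T|=t-1\text{ and all }z_T.\tag{2}
$$

Then, for every random variable $A$ on $\mathcal M$ independent of $\phi$, and every even $p\ge2$,

$$
\mathbf E_\phi\big(\mathbf E_A\,h(\phi(x(A)))\big)^p\le\Big(\beta+\binom Nt p^t\,2^{-H_2(A)/2}\Big)^p.\tag{3}
$$

As in [7], the input need not be uniform, and it enters only through a Rényi entropy. Since (3) involves at most $p$ values of each $\phi_i$, it is enough that each $\phi_i$ be $p$-wise independent.

*Proof.* Let $A_1,\dots,A_p$ be independent copies of $A$. The left side of (3) equals $\mathbf E\prod_{a=1}^ph(\phi(x(A_a)))$.

First fix the samples. Call coordinate $i$ of sample $a$ *repeated* if $x(A_a)_i=x(A_{a'})_i$ for some $a'\ne a$. Let $J$ be the set of samples with at least $t$ repeated coordinates. Condition on the hash values of all repeated coordinates. Each remaining hash value enters only one factor, so the factors become independent. By averaging, (2) also holds for $|T|<t-1$. Thus each factor outside $J$ has conditional mean at most $\beta$ in absolute value, and

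$$
\Big|\mathbf E_\phi\prod_ah(\phi(x(A_a)))\Big|\le\beta^{p-|J|}.\tag{4}
$$

Next fix $J_0\subset[p]$. If $J=J_0$, we can choose for each $a\in J_0$ a set $U_a$ of size $t$ and indices $\pi(a,i)\ne a$ such that

$$
x(A_a)_i=x(A_{\pi(a,i)})_i\qquad(a\in J_0,\ i\in U_a).\tag{5}
$$

There are at most $\big(\binom Ntp^t\big)^{|J_0|}$ such choices. We bound the probability of (5) for one of them.

The equalities divide the pairs $(a,i)$ occurring in (5) into connected classes. Each class has at least two members, and its members have a common $i$ and distinct $a$. Let $V_a$ be the set of coordinates of sample $a$ that occur, and let $P_a$ be the distribution of $x(A)_{V_a}$. The probability of (5) is $\sum_y\prod_aP_a(y)$, where $y$ assigns one symbol to each class and $P_a$ is evaluated at the symbols of its own classes.

Every summation variable appears in at least two factors. For $r\ge2$ nonnegative functions of one variable, we have

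$$
\sum_v f_1(v)\cdots f_r(v)\le\|f_1\|_2\cdots\|f_r\|_2,
$$

by Cauchy–Schwarz and $\|f\|_\infty\le\|f\|_2$. Applying this to the variables one at a time yields

$$
\sum_y\prod_aP_a(y)\le\prod_a\|P_a\|_2,
$$

which is an inequality of Finner's type [12]. For $a\in J_0$ we have $|V_a|\ge t$, so injectivity gives $\|P_a\|_2=2^{-H_2(A)/2}$. All other norms are at most 1.

Therefore $\Pr\{J=J_0\}\le\gamma^{|J_0|}$, where $\gamma:=\binom Ntp^t2^{-H_2(A)/2}$. By (4), the left side of (3) is at most $\sum_{J_0}\beta^{p-|J_0|}\gamma^{|J_0|}=(\beta+\gamma)^p$. ∎

## V. Extraction from Threshold Schemes: Single-Shot Setting

### A. Formulation and Preparation

Fix a $(t,N)$ scheme. Choose a power of two $q\ge2$ and an integer $g\ge1$ with

$$
g\le j,\qquad gq\le t-1,\tag{6}
$$

and put $t':=gq+1$ and $N':=g(q+1)$.

**Code Ensemble 1.**

*First Step.* By (6), $N'+(t-t')\le N$. Keep the first $N'$ shares, and append to each of them the same $t-t'$ further shares. Any $t'$ new shares contain $t$ old ones, and any $t'-1$ new shares contain $t-1$ old ones. We obtain a $(t',N')$ scheme with the same keys, for which every member of $\mathcal P_\delta$ is still $\delta$-private. In this subsection, $k(m)$ refers to the new shares.

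*Second Step.* Hash the new shares into $\mathbb F_q$ by independent random functions $\phi_i$. Arrange the result in $g$ blocks of length $q+1$, written $z=(z_{a,i})$ with $a\in[g]$ and $0\le i\le q$.

*Third Step.* Let $v_0,\dots,v_q$ span the $q+1$ one-dimensional subspaces of $\mathbb F_q^2$. Define $\Gamma:\mathbb F_q^{N'}\to(\mathbb F_q^2)^g$ by

$$
(\Gamma z)_a:=\sum_{i=0}^qz_{a,i}v_i .
$$

Given a map $\tau:(\mathbb F_q^2)^g\to\mathbb F_2^\ell$ and any fixed secret $m_0$, set

$$
\mathrm{Ext}(k):=\tau\big(\Gamma\phi(k(m_0))\big).
$$

In each block, $\Gamma$ computes the syndrome of a $q$-ary Hamming code. We require the following of $\tau$.

**Condition 4.** Let $\xi\in\mathbb F_2^\ell$ be nonzero. Whenever $g$ coordinates of $z$ are independent and uniform, and the others are fixed, $|\mathbf E(-1)^{\xi\cdot\tau(\Gamma z)}|\le\beta$.

**Theorem 5.** Assume that $\tau$ satisfies Condition 4, and let $p$ be the least even integer greater than $n+\ell$. With probability at least $1/2$, Code Ensemble 1 gives an extractor whose error is at most

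$$
\sqrt{2^\ell-1}\,\Big(\beta+(3p)^{t'}2^{-b/2}\Big)+q^g\delta\tag{7}
$$

simultaneously for all $\delta\ge 0$ and all members of $\mathcal P_\delta$.

The proof needs one lemma, which holds for every choice of the hash functions.

**Lemma 6.** If $K$ is $\delta$-private, then for all $m,m'$,

$$
d\big(\Gamma\phi(K(m)),\Gamma\phi(K(m'))\big)\le q^g\delta .
$$

*Proof.* A character of $(\mathbb F_q^2)^g$, evaluated at $\Gamma z$, has the form

$$
(-1)^{\operatorname{Tr}\sum_{a,i}z_{a,i}\langle\xi_a,v_i\rangle},\qquad\xi_a\in\mathbb F_q^2 .
$$

Each $\xi_a$ is orthogonal to at least one $v_i$. The character therefore depends on at most $gq=t'-1$ shares, and its means under $m$ and $m'$ differ by at most $2\delta$. There are $q^{2g}$ characters, so (1) gives the claim. ∎

*Proof of Theorem 5.* Let $A$ be uniform on $\mathcal M$ and independent of the key. Since $N'\le3t'/2$, we have $\binom{N'}{t'}\le3^{t'}$. Put $\beta':=\beta+(3p)^{t'}2^{-b/2}$.

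Fix a key $k$ and $\xi\ne0$, and let $h(z):=(-1)^{\xi\cdot\tau(\Gamma z)}$. Because $N'-(t'-1)=g$, Condition 4 is exactly (2) for the parameters $(t',N')$. Theorem 3 and Markov's inequality give

$$
\Pr_\phi\big\{|\mathbf E_Ah(\phi(k(A)))|>2\beta'\big\}\le2^{-p}.
$$

There are fewer than $2^{n+\ell}\le2^{p-1}$ pairs $(k,\xi)$. With probability at least $1/2$, none of these events occurs. Fix such a $\phi$.

By (1), for every key $k$, the variable $\tau(\Gamma\phi(k(A)))$ is within $\sqrt{2^\ell-1}\,\beta'$ of uniform. By convexity, the same holds for $\tau(\Gamma\phi(K(A)))$ under any key distribution. If $K$ is $\delta$-private, Lemma 6 allows us to replace $A$ by $m_0$ at a cost of $q^g\delta$. ∎

### B. First Construction

The first choice of $\tau$ gives the sharp error for one bit.

**Code Construction 2.** Let $q$ be an odd power of two, that is, $q\in\{2,8,32,\dots\}$. Let $\ell=1$. For $y=(y_{a,1},y_{a,2})_{a\in[g]}$, define

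$$
\tau(y):=\sum_{a=1}^g\operatorname{Tr}\big(y_{a,1}^5+y_{a,2}^3\big).
$$

**Theorem 7.** Every $(t,N)$ scheme satisfies

$$
\mathrm{err}_1(\delta)\le14^jB^{-1/2}+(3n+9)^t2^{-b/2}+B\delta .
$$

With $p$-wise independent hash functions, this extractor is efficient whenever the dealer is.

*Proof.* We first show that Condition 4 holds with $\beta=(16/q)^{g/2}$. The blocks contribute independent factors to the mean of $(-1)^{\tau(\Gamma z)}$.

Suppose that some block contains two of the $g$ uniform coordinates. Its syndrome is then uniform on $\mathbb F_q^2$. Cubing permutes $\mathbb F_q$, because $3\nmid q-1$. Hence the factor of that block is zero.

Otherwise, each block contains exactly one uniform coordinate, and its syndrome is uniform on an affine line. On such a line, $y_1^5+y_2^3$ is a polynomial $f$ of degree 5 or 3 in the parameter of the line. Weil's bound [13, Theorem 5.38] states that

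$$
\Big|\sum_{s\in\mathbb F_q}(-1)^{\operatorname{Tr}f(s)}\Big|\le(\deg f-1)\sqrt q
$$

for $f$ of odd degree. So each factor is at most $4/\sqrt q$ in absolute value, as required.

We now choose the parameters. If $t-1<64j$, then $B\le(65e)^j\le14^{2j}$, and the theorem is trivial. Otherwise, let $g=j$, and let $q$ be the largest odd power of two not exceeding $(t-1)/j$. Then (6) holds, $q>(t-1)/(4j)$, and $N\le\frac{65}{64}(t-1)$. Consequently

$$
\beta\le\Big(\frac{64j}{t-1}\Big)^{j/2}\le\Big(\frac{65j}N\Big)^{j/2}\le(65e)^{j/2}B^{-1/2}\le14^jB^{-1/2}.
$$

Finally, $p\le n+3$, $t'\le t$, and $q^g\le(N/j)^j\le B$. Substituting into (7) completes the proof. ∎

### C. Second Construction

When $j$ is comparable to $t$, we take $q=2$ and a random $\tau$. This also gives many output bits.

**Theorem 8.** For integers $1\le\ell\le g\le\min\{j,(t-1)/2\}$, every $(t,N)$ scheme satisfies

$$
\mathrm{err}_\ell(\delta)\le\sqrt{2^\ell-1}\,\Big(4\sqrt g\,2^{-g/3}+(3n+3\ell+6)^{2g+1}2^{-b/2}\Big)+2^g\delta .
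$$

For example, let $N\ge3t/2$ and $t\ge7$. Take $g=\lfloor(t-1)/2\rfloor$ and $\ell=\lfloor g/3\rfloor$, and suppose that

$$
b\ge(4g+2)\log(3n+3g+6)+g,\qquad\delta\le2^{-2g}.
$$

Then about $t/6$ bits are extracted with error $O(\sqrt t\,2^{-t/12})$. In particular, the same sources support statistically secure encryption of that many bits, by the one-time pad.

*Proof.* For $q=2$, a block with $r\in\{0,1,2,3\}$ uniform coordinates contributes dimension $\min\{r,2\}\ge2r/3$ to the syndrome. Hence, in Condition 4, $\Gamma z$ is uniform on an affine subspace with at least $2^{2g/3}$ points. At most $2^{3g}\cdot2^{2g}$ such subspaces occur.

Choose $\tau$ uniformly at random, and put $\beta=4\sqrt g\,2^{-g/3}$. For a fixed subspace and a fixed $\xi\ne0$, Hoeffding's inequality bounds the probability of a violation by $2e^{-8g}$. Since $2^{5g+\ell}\cdot2e^{-8g}<1$, some $\tau$ satisfies Condition 4. Apply Theorem 5 with $t'=2g+1$ and $p\le n+\ell+2$. ∎

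## VI. Limits of Extraction

### A. Construction

**Theorem 9.** For all $2\le t\le N$ and $b\ge14+2\log B$, there is an explicit $(t,N)$ scheme with $b$-bit secrets and $n=16Bb$ such that

$$
\mathrm{err}_1(0)\ge\frac1{600\sqrt B}.
$$

It is enough to treat $t=N$, where $B=N$. For general $(t,N)$, we use the replication of Ito, Saito and Nishizeki [14], as is also done for reductions in [5]. Start from a $(B,B)$ scheme and index its shares by the sets $T$ of size $t-1$. Give party $i$ all shares with $i\notin T$. Any $t$ parties then hold every share, while the parties in $T$ miss share $T$. Every perfectly private source remains perfectly private, so the lower bound carries over.

For the rest of this section, let $t=N$ and $Q:=2^b\ge2^{14}N^2$.

**Code Construction 3.** Let $\mathcal M=\mathbb F_Q$. For the purpose of ordering, label its elements $1,\dots,Q$. Share $i$ is a pair $(y_i,s_i)\in\mathbb F_Q^4\times\mathbb F_Q$, and $\mathcal X$ denotes the set of all $N$-tuples of shares. The decoder is

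$$
D(x):=\sum_{i<i'}\langle y_i,y_{i'}\rangle+\sum_is_i .
$$

Put $\mathcal C_m:=\{x\in\mathcal X:D(x)=m\}$. Let $u_i\in\mathcal X$ have $s_i=1$ and all other entries zero.

A *basic table* is specified by $i\in[N]$ and a point $x$ with $D(x)=0$. It is the map $a(m):=x+mu_i$, so that $a(m)\in\mathcal C_m$.

A key is a quadruple $(a,c,z,a')$, where $a,a'$ are basic tables, $c\in\mathcal M$, and $z\in\mathcal C_c$. Its table equals $a(m)$ for $m<c$, equals $z$ for $m=c$, and equals $a'(m)$ for $m>c$.

There are at most $N^2Q^{15N}\le Q^{16N}$ keys.

If $x$ is uniform on $\mathcal C_m$, then any $N-1$ of its shares are uniform, since the missing $s_i$ is uniquely determined by all other entries. Hence a key distribution is perfectly private whenever $K(m)$ is uniform on $\mathcal C_m$ for every $m$.

By a *random basic table* we mean one with $i=1$ and with $x$ uniform subject to $D(x)=0$. Its entry $a(m)$ is uniform on $\mathcal C_m$.

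### B. Algebraic Channel Resolvability

Let $\mathbf E$ and $\|\cdot\|$ denote the mean and the $L^2$ norm under the uniform distribution on $\mathcal X$. Let $\mathbf E_m$ denote the mean on $\mathcal C_m$. We write $\Pi_i$ for averaging over share $i$ with the other shares fixed. We write $\Pi_i^m$ for the same average restricted to $\mathcal C_m$.

Call $h:\mathcal X\to\mathbb R$ *low-degree* if it is a sum of functions that each ignore at least one share. For such $h$, we have $\mathbf E_mh=\mathbf Eh$.

**Lemma 10.** Every low-degree $h$ satisfies

$$
\|h\|^2\le\sum_{i=1}^N\|\Pi_ih\|^2,\tag{8}
$$

$$
\|\Pi_i^mh-\Pi_ih\|\le Q^{-2}\sqrt N\,\|h\|,\tag{9}
$$

$$
\mathbf E_mh^2\le(1+NQ^{-2})\|h\|^2.\tag{10}
$$

Inequality (9) says that the image of a random affine map simulates a uniform input. Its proof is the second-moment calculation behind [7, Theorem 17].

*Proof.* Use the orthogonal decomposition $h=\sum_Sh_S$ of a function on a product space [15, Section 8.3]. Here $h_S$ depends only on the shares in $S$, and $\Pi_ih=\sum_{S\not\ni i}h_S$. Since $h$ is low-degree, $h_{[N]}=0$. This proves (8).

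Group the terms according to the least index outside $S$. This gives $h=\sum_if_i$, where $f_i$ ignores share $i$ and the $f_i$ are orthogonal. In particular, $\sum_i\|f_i\|\le\sqrt N\|h\|$.

For (9), it suffices to prove $\|\Pi_i^mf-\Pi_if\|\le Q^{-2}\|f\|$ when $f$ ignores some share $i'$. If $i'=i$, the left side is zero. Otherwise, fix all shares except $i$ and $i'$. Then $f$ is a function of $(y_i,s_i)$, and the equation $D=m$ reads

$$
s_i=s(y_i):=m-\langle y_i,v\rangle-w .
$$

When share $i'$ is uniform, $(v,w)$ is uniform on $\mathbb F_Q^4\times\mathbb F_Q$. Thus the values $s(y)$ are uniform and pairwise independent. It follows that

$$
\Pi_i^mf=Q^{-4}\sum_yf(y,s(y))
$$

has mean $\Pi_if$ and variance at most $Q^{-4}\Pi_i(f^2)$. Averaging over the fixed shares proves the required bound.

Finally, $\mathbf E_mh^2=\sum_i\mathbf E[f_i\,\Pi_i^mh]$, whereas $\|h\|^2=\sum_i\mathbf E[f_i\,\Pi_ih]$. Hence (9) and Cauchy–Schwarz give (10). ∎

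We also need the following fact, whose proof is in the Appendix.

**Lemma 11.** Let $0<\eta\le1/100$. Let $X,Y\ge0$ be independent, with

$$
\mathbf EX+\mathbf EY=1+\eta,\qquad\Pr\{X+Y\ge2\}\ge\frac{1-\eta}2 .
$$

Then $\min\{\mathbf EX,\mathbf EY\}\le23\eta$.

### C. Proof of Theorem 9

Put $\eta:=1/(300\sqrt N)$. Suppose, for contradiction, that some $\sigma:\mathcal K\to\{-1,1\}$ has $|\mathbf E\sigma(K)|\le\eta$ for every perfectly private source.

We first represent $\sigma$ by dual functions. We then find a secret $c$ that carries almost all of their variation. Finally, we show that the function attached to $c$ violates (8).

*Step (1): Dual functions.*

Perfect privacy consists of linear constraints. They require the following functions of the key to have mean zero:

$$
\mathbf 1\{k(m)_T=v\}-\mathbf 1\{k(m')_T=v\},\qquad|T|=N-1 .
$$

The constraints are feasible. Linear programming duality, applied to $\sigma$ and to $-\sigma$, gives two functions $F^+,F^-$ in their span such that

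$$
F^+(k)\ge\sigma(k)-\eta,\qquad F^-(k)\le\sigma(k)+\eta\qquad\text{for all }k.\tag{11}
$$

They have the form

$$
F^\pm(k)=\sum_mh_m^\pm(k(m)),\qquad\sum_mh_m^\pm\equiv0\text{ on }\mathcal X,\tag{12}
$$

with low-degree $h_m^\pm$. Subtracting constants whose sum is zero, we may assume $\mathbf Eh_m^\pm=0$. Then also $\mathbf E_mh_m^\pm=0$.

For a basic table $a$, define

$$
O_c^\pm(a):=\sum_{m\ne c}h_m^\pm(a(m)).
$$

At the key $(a,c,z,a)$, we have $F^\pm=O_c^\pm(a)+h_c^\pm(z)$. The first term has mean zero for a random basic table, and the second has mean zero for uniform $z\in\mathcal C_c$. Averaging (11) over one argument at a time gives, for every $c$, every basic table $a$, and every $z\in\mathcal C_c$,

$$
h_c^+(z),\ O_c^+(a)\ge-2,\qquad h_c^-(z),\ O_c^-(a)\le2,\tag{13}
$$

$$
h_c^+(z)\ge h_c^-(z)-2\eta.\tag{14}
$$

*Step (2): One secret carries the extractor.*

For $1\le c\le Q+1$, put

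$$
L_c(a):=\sum_{m<c}h_m^+(a(m)),\qquad\alpha_c:=-\min_aL_c(a),
$$

where the minimum is over all basic tables.

For $c\le Q$, take independent random basic tables $a,a'$. The key $(a,c,a'(c),a')$ is perfectly private. Define

$$
X:=L_c(a)+\alpha_c,\qquad Y:=\sum_{m\ge c}h_m^+(a'(m))+1+\eta-\alpha_c .
$$

Clearly $X\ge0$. Applying $F^+\ge-1-\eta$ to a key whose first table minimizes $L_c$ shows that $Y\ge0$. The means of $X$ and $Y$ are $\alpha_c$ and $1+\eta-\alpha_c$. Moreover, $X+Y\ge1+\sigma$, and $\Pr\{\sigma=1\}\ge(1-\eta)/2$. By Lemma 11,

$$
\alpha_c\le23\eta\quad\text{or}\quad\alpha_c\ge1-22\eta .
$$

We have $\alpha_1=0$. At the other end, $L_{Q+1}(a)$ equals $F^+$ at the key $(a,1,a(1),a)$. For a random basic table it has mean zero, and it is at least $1-\eta$ with probability at least $(1-\eta)/2$. Hence

$$
\alpha_{Q+1}\ge\frac{(1-\eta)^2}{1+\eta}\ge1-3\eta .
$$

So there is a secret $c$ with $\alpha_c\le23\eta$ and $\alpha_{c+1}\ge1-22\eta$. We fix it for the rest of this step.

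A table minimizing $L_{c+1}$ provides a point $z\in\mathcal C_c$ with $h_c^+(z)\le-1+45\eta$. Using this $z$ in (11), we obtain

$$
O_c^+(a)\ge-46\eta\qquad\text{for every basic table }a.\tag{15}
$$

Now consider the perfectly private key $(a,c,a(c),a)$, where $a$ is a random basic table. A variable with mean zero and lower bound $-r$ has absolute mean at most $2r$. Thus (14) and (15) give

$$
\mathbf E_c|h_c^+-h_c^-|\le4\eta,\qquad\mathbf E_a|O_c^+(a)|\le92\eta .
$$

Also, $F^+-\sigma+\eta$ is nonnegative and has mean at most $2\eta$. Hence $\mathbf E_a|F^+-\sigma|\le3\eta$. Combining these estimates,

$$
\mathbf E_a|h_c^+(a(c))-\sigma|\le95\eta,\qquad\mathbf E_a|h_c^-(a(c))-\sigma|\le99\eta.\tag{16}
$$

Restricting the second estimate to the event $\sigma=1$, we find $z'\in\mathcal C_c$ with $h_c^-(z')\ge1-200\eta$. Using $z'$ in (11) gives

$$
O_c^-(a)\le201\eta\qquad\text{for every basic table }a.\tag{17}
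$$

*Step (3): The norms of the dual functions are bounded.*

Put

$$
\Lambda^\pm:=\max_m\|h_m^\pm\|,\qquad\Delta_i^\pm:=\sum_m\Pi_i^mh_m^\pm .
$$

By (12), $\Delta_i^\pm=\sum_m(\Pi_i^m-\Pi_i)h_m^\pm$. Hence (9) gives

$$
\|\Delta_i^\pm\|\le\sqrt N\Lambda^\pm/Q.\tag{18}
$$

Let $c$ be any secret. Fix all shares except share $i$, and average over the basic tables $(i,x)$ having those shares. For each $m$, the entry $a(m)$ is then uniform among the points of $\mathcal C_m$ with those shares. Therefore

$$
\text{the average of }O_c^\pm(a)\text{ equals }\Delta_i^\pm-\Pi_i^ch_c^\pm.\tag{19}
$$

By (13) and (19), $|\Pi_i^ch_c^\pm|\le2+|\Delta_i^\pm|$ pointwise. Together with (9) and (18), this yields

$$
\|\Pi_ih_c^\pm\|\le2+2\sqrt N\Lambda^\pm/Q .
$$

Apply (8) and maximize over $c$. We obtain $\Lambda^\pm\le2\sqrt N+2N\Lambda^\pm/Q$. Since $Q\ge4N$,

$$
\Lambda^\pm\le4\sqrt N,\qquad\|\Delta_i^\pm\|\le4N/Q.\tag{20}
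$$

*Step (4): Contradiction.*

Return to the secret $c$ of Step (2). By (14), (15), (17) and (19),

$$
\Delta_i^--203\eta\le\Pi_i^ch_c^+\le\Delta_i^++46\eta .
$$

Hence (9) and (20) imply $\|\Pi_ih_c^+\|\le203\eta+12N/Q$ for every $i$. Using (16), (10) and (8) in this order, we get

$$
1-95\eta\le\mathbf E_c|h_c^+|\le\sqrt{1+NQ^{-2}}\,\sqrt N\,\Big(203\eta+\frac{12N}Q\Big).
$$

The left side is at least $1-95/300>0.68$. Because $Q\ge2^{14}N^2$, the right side is at most $1.001\,(203/300+0.001)<0.68$. This is a contradiction.

Thus every $\sigma$ has $|\mathbf E\sigma(K)|>\eta$ for some perfectly private source. The corresponding bit is at distance more than $\eta/2$ from uniform. ∎

## VII. Extraction from Threshold Schemes: Asymptotic Performance

We now let the secret length grow with $t$ and $N$ fixed.

**Definition 12.** Let $\varepsilon(t,N)$ be the limit superior, as $b\to\infty$, of the supremum of $\mathrm{err}_1(0)$ over all $(t,N)$ schemes with $b$-bit secrets and $n\le b^2$.

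The choice of $b^2$ is only for definiteness. The results below hold for any bound on $n$ that is superlinear in $b$ and at most $2^{o(b)}$.

**Theorem 13.** For all $2\le t\le N$,

$$
\frac1{600}B^{-1/2}\le\varepsilon(t,N)\le14^jB^{-1/2}.
$$

If $t\ge3$ and $g:=\min\{j,\lfloor(t-1)/2\rfloor\}$, then also $\varepsilon(t,N)\le4\sqrt g\,2^{-g/3}$.

*Proof.* The lower bound is Theorem 9, since $16Bb\le b^2$ for large $b$. The upper bounds are Theorems 7 and 8 with $\ell=1$ and $\delta=0$. In both, the term containing $2^{-b/2}$ tends to zero. ∎

**Corollary 14.** Let $t\to\infty$, with $N=N(t)\ge t$.

1. If $j$ is fixed, then $\varepsilon(t,N)=\Theta(N^{-j/2})$. In particular, $\varepsilon(N,N)=\Theta(N^{-1/2})$.
2. If $j=o(N)$, then $\varepsilon(t,N)=B^{-1/2+o(1)}$.
3. If $N=O(t)$, then $\varepsilon(t,N)=B^{-\Theta(1)}$.
4. In all cases, $\varepsilon(t,N)\to0$. It decreases faster than every inverse power of $t$ if and only if $N-t\to\infty$.

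*Proof.* Items 1 and 2 follow from Theorem 13 and $(N/j)^j\le B\le N^j$.

For item 3, suppose first that $j\le14^{-4}N$. Then $14^j\le B^{1/4}$, so $\varepsilon(t,N)\le B^{-1/4}$. Otherwise $g=\Omega(N)$, and the last bound of Theorem 13 applies together with $B\le2^N$.

For item 4, the error is $2^{-\Omega(t)}$ at those $t$ for which $N>2t$. At the other values of $t$, item 3 applies. There $B\ge t$, and $B$ is superpolynomial in $t$ exactly when $j\to\infty$. ∎

The two sides of Theorem 13 also limit the reductions between thresholds studied in [5].

**Corollary 15.** Let $\mathcal P_0$ be the class of perfectly private sources of Code Construction 3 for $N$ parties, with key length $n=16Nb$. Let $N'\ge10^8N$. No $(N',N')$ scheme on the same key set, with secret length at least $2N'\log(3n+9)+\log N'$, is perfectly private on all of $\mathcal P_0$.

*Proof.* Otherwise, Theorem 7 would give an extractor for $\mathcal P_0$ with error at most $15/\sqrt{N'}<1/(600\sqrt N)$. This contradicts Theorem 9. ∎

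Thus a class of sources can suffice to share $b$ bits among $N$ parties, yet fail to share $O(\log b)$ bits among a constant factor more parties, where $N$ is fixed and all parties are needed for reconstruction.

## VIII. Conclusion

We have extended channel resolvability to codebooks formed by hashing the shares of a threshold scheme. This shows that such a scheme, for long secrets, forces its randomness to be extractable, with an error that vanishes as the threshold grows. A perfectly private construction shows that this error is optimal up to a constant factor when $N-t$ is fixed, and up to a constant in the exponent when $N=O(t)$. It also identifies $N-t\to\infty$ as the exact condition for an error negligible in $t$.

Three quantitative points are not settled here. When $N/t\to\infty$, our bounds place $\log(1/\varepsilon(t,N))$ only between $\Omega(t)$ and $O(t\log(N/t))$. We extract $\Omega(t)$ bits and do not determine the largest possible output length. We also do not know whether a secret length of order $t\log n$ is necessary.

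## Appendix: Proof of Lemma 11

The statement is related to Samuels' inequalities for sums of independent nonnegative variables [16]. We give a direct proof.

Let $w(z):=z-2\cdot\mathbf 1\{z\ge2\}$, which is nonnegative for $z\ge0$. The assumptions give $\mathbf Ew(X+Y)\le2\eta$. By Markov's inequality,

$$
\Pr\{X+Y\ge\tfrac12\}\le\Pr\{X+Y\ge2\}+\Pr\{w(X+Y)\ge\tfrac12\}\le\frac{1+\eta}2+4\eta<0.6 .
$$

Hence $\Pr\{Y<1/2\}\ge0.4$.

For $x\ge0$ and $0\le y<1/2$, we have $w(x+y)\ge x-2\cdot\mathbf 1\{x\ge3/2\}$. Independence therefore gives

$$
\mathbf EX\le2\Pr\{X\ge3/2\}+5\eta .
$$

The same inequality holds for $Y$.

If both variables are at least $3/2$, then $w(X+Y)\ge1$. Thus

$$
\Pr\{X\ge3/2\}\Pr\{Y\ge3/2\}\le2\eta .
$$

By symmetry, assume $\mathbf EY\ge1/2$. Then $\Pr\{Y\ge3/2\}\ge0.225$, so $\Pr\{X\ge3/2\}\le9\eta$. It follows that $\mathbf EX\le23\eta$. ∎

## References

[1] A. Shamir, "How to share a secret," *Commun. ACM*, vol. 22, pp. 612–613, 1979.

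[2] Y. Dodis and J. Spencer, "On the (non)universality of the one-time pad," in *Proc. FOCS*, 2002.

[3] Y. Dodis, K. Pietrzak, and B. Przydatek, "Separating sources for encryption and secret sharing," in *Proc. TCC*, 2006, pp. 601–616.

[4] C. Bosley and Y. Dodis, "Does privacy require true randomness?" in *Proc. TCC*, 2007.

[5] D. Aggarwal, E. Chung, M. Obremski, and J. Ribeiro, "On secret sharing, randomness, and random-less reductions for secret sharing," in *Proc. TCC*, 2022.

[6] D. Aggarwal, "Secret sharing despite non-extractable randomness," arXiv:2610.20173, 2026.

[7] M. Hayashi and R. Matsumoto, "Secure multiplex coding with dependent and non-uniform multiple messages," *IEEE Trans. Inf. Theory*, vol. 62, 2016; arXiv:1202.1332.

[8] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, pp. 752–772, 1993.

[9] A. Bogdanov, S. Guo, and I. Komargodski, "Threshold secret sharing requires a linear size alphabet," in *Proc. TCC*, 2016.

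[10] A. Bogdanov, Y. Ishai, E. Viola, and C. Williamson, "Bounded indistinguishability and the complexity of recovering secrets," in *Proc. CRYPTO*, 2016.

[11] E. Friedgut, G. Kalai, and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, vol. 29, pp. 427–437, 2002.

[12] H. Finner, "A generalization of Hölder's inequality and some probability inequalities," *Ann. Probab.*, vol. 20, pp. 1893–1901, 1992.

[13] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed. Cambridge University Press, 1997.

[14] M. Ito, A. Saito, and T. Nishizeki, "Secret sharing scheme realizing general access structure," in *Proc. IEEE GLOBECOM*, 1987.

[15] R. O'Donnell, *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[16] S. M. Samuels, "On a Chebyshev-type inequality for sums of independent random variables," *Ann. Math. Statist.*, vol. 37, pp. 248–259, 1966.
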